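\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gD}{\mathscr D}
\newcommand{\gH}{\mathscr H}
\newcommand{\gL}{\mathscr L}
\newcommand{\gR}{\mathscr R}

\title{Involution matchings in countable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V(a)$ be the set of inverses of an element $a$ of a semigroup $S$. A permutation matching of $S$ is a permutation taking each $a$ into $V(a)$. Higgins asked whether a finite semigroup with a permutation matching always has one that is an involution, and Bogdanov, Petrov, Sadovnichiy and Ushakov recently proved that it does. We prove the same for every countable semigroup, and more generally whenever each set $V(a)$ is countable. We show that such a semigroup is a disjoint union $S^+\sqcup S^-\sqcup S^0$, where all inverses of elements of $S^+$ lie in $S^-$, the elements of $S^-$ have distinct inverses in $S^+$, and $S^0$ has an involution matching. It follows that any subset whose elements can be given distinct inverses is contained in a subset with an involution matching. For finite semigroups we also obtain a formula for the largest size of such a subset.
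\end{abstract}

\section{Introduction}

Let $S$ be a semigroup. For $a\in S$ we write $V(a)=\{b\in S: aba=a,\ bab=b\}$ for the set of \emph{inverses} of $a$, and for $A\sub S$ we write $V(A)=\bigcup_{a\in A}V(a)$. The semigroup is \emph{regular} if every $V(a)$ is non-empty. We say that a subset $A$ \emph{has distinct inverses} if there is an injection $f:A\to S$ with $f(a)\in V(a)$ for all $a\in A$. Such a map is a \emph{permutation matching} of $A$ if $f(A)=A$, and an \emph{involution matching} of $A$ if in addition $f^2$ is the identity. Throughout, finite sets count as countable.

Inverse semigroups and unions of groups have obvious involution matchings, but a regular semigroup need not have even a permutation matching. Higgins \cite{H14} defined both kinds of matching for arbitrary semigroups, and studied them in the finite case. He showed that a finite semigroup has a permutation matching precisely when $|A|\leq|V(A)|$ for all subsets $A$, and that every finite full transformation semigroup has one. An even cycle of a permutation matching can be broken into pairs of mutual inverses, but it is not clear what to do with an odd cycle. This led him to ask whether every finite semigroup with a permutation matching has an involution matching; see \cite[Remarks 1.7]{H14} and \cite[Question 3]{H23}. He proved this for finite orthodox and $E$-solid semigroups \cite{Horth,Hinv}. The question was answered for all finite semigroups by Bogdanov, Petrov, Sadovnichiy and Ushakov \cite{BPSU}.

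The finite proof has three steps. One first factors out Green's relation $\gH$ in each $\gD$-class, by cancelling the order of a maximal subgroup from a counting inequality \cite[Theorem 1.6]{H14}. A second count produces a \emph{balanced weighting} of the bipartite graph that records the positions of the idempotents; see \cite{BPSU,H26}. Finally, an involution is built from this weighting \cite{BPSU}. The conclusions of the first two steps are false for countable semigroups. A matching need not pass to the quotient by $\gH$ (Example \ref{eg:free}), and it may exist when there is no balanced weighting (Example \ref{eg:hub}).

In this article we show that the answer to Higgins's question is nevertheless positive for all countable semigroups. In fact, it is enough that each element has countably many inverses. For such a semigroup $S$ we obtain:
\begin{enumerate}[(i)]
\item a partition $S=S^+\sqcup S^-\sqcup S^0$ that confines every obstruction to a matching to the bipartite graph of mutual inverses between $S^+$ and $S^-$ --- see Proposition \ref{prop:S},
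\item the equivalence of the existence of permutation and involution matchings --- see Corollary \ref{cor:main},
\item the stronger fact that every subset with distinct inverses lies in a subset with an involution matching --- see Theorem \ref{thm:main},
\item for finite $S$, the largest size of a subset with an involution matching --- see Corollary \ref{cor:finite}.
\end{enumerate}
As far as we know, (i), (iii) and (iv) are new even for finite semigroups. Statement (iii) also holds for countable subsets of arbitrary semigroups. We do not settle (ii) for semigroups in which some element has uncountably many inverses; see Remark \ref{rem:open}.

We take from \cite{BPSU} the idea of reducing a weighting to a forest and then giving consecutive labels to the edges at each vertex. Lemmas \ref{lem:forest}, \ref{lem:model} and \ref{lem:Mtheta} adapt this to real weights on infinite graphs. The counting steps are replaced by a decomposition in the spirit of Dulmage and Mendelsohn \cite{DM}, which rests on the max-flow min-cut theorem for countable networks \cite{ABGPS}. The pieces of this decomposition may still have no balanced weighting, and we deal with them by an augmentation argument based on the Tutte matrix \cite{Tutte}.

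\section{Preliminaries on matchings}

This section contains the three facts about matchings in graphs that we will use. Graphs may be infinite and may have loops. A \emph{matching} is a set of pairwise disjoint edges, some of which may be loops, and it is \emph{perfect} if it covers every vertex. Each covered vertex has a \emph{partner}, which is the vertex itself in the case of a loop.

The first fact is a well-known form of the Cantor--Bernstein theorem; see \cite{Banach,MD}.

\begin{lemma}\label{lem:CB}
Let $G$ be a bipartite graph with parts $P$ and $Q$, and let $A\sub P$. If some matching covers $A$ and some matching covers $Q$, then some matching covers $A\cup Q$.
\end{lemma}

\begin{proof}
Call the two matchings $M_1$ and $M_2$. If a component of $M_1\cup M_2$ contains a vertex of $A$ missed by $M_2$, then it is a path starting at that vertex, and it enters each of its vertices in $Q$ by an edge of $M_1$. Use $M_1$ on these components and $M_2$ on the others.
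\end{proof}

For a matching $M$, an \emph{$M$-path} is a path $v_1v_2\cdots v_{2s}$, with $s\geq1$, whose edges $v_1v_2$, $v_3v_4,\ldots,v_{2s-1}v_{2s}$ belong to $M$. The next proof uses the inverse of the Tutte matrix in the manner of Rabin and Vazirani \cite{RV}.

\begin{lemma}\label{lem:tutte}
Let $G$ be a finite loopless graph that has a perfect matching, and let $M$ be a matching that misses $k$ vertices. Suppose there are $n>k$ pairwise disjoint $M$-paths, the $a$th of which runs from $u_a$ to $v_a$. Then $G-u_a-v_b$ has a perfect matching for some $a,b$.
\end{lemma}

\begin{proof}
Let $T$ be the Tutte matrix of $G$. This is the skew-symmetric matrix indexed by the vertices in which $T_{uv}=-T_{vu}$ is a separate indeterminate for each edge $uv$, and all other entries are zero. We work over the field of rational functions over $\mathbb Q$ in these indeterminates. By Tutte \cite{Tutte}, a principal submatrix $T[U]$ is non-singular if and only if the subgraph induced on $U$ has a perfect matching. In particular, $T$ is invertible. For $u\neq v$, the principal minor of $T^{-1}$ on $\{u,v\}$ is $((T^{-1})_{uv})^2$. Jacobi's identity for complementary minors therefore gives
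\begin{equation}\label{eq:inv}
(T^{-1})_{uv}\neq0 \iff G-u-v \text{ has a perfect matching.}
\end{equation}

Let $U$ be the set of vertices covered by $M$, so that $T_0=T[U]$ is invertible. We claim that the $n\times n$ matrix with entries $(T_0^{-1})_{u_av_b}$ is non-singular. Set to zero the indeterminates of all edges that lie neither in $M$ nor in one of the $n$ paths. What remains of the graph on $U$ is the disjoint union of the $n$ paths and some single edges. So $T_0$ stays invertible, and its inverse is block diagonal. Our $n\times n$ matrix becomes diagonal, and its diagonal entries are non-zero by \eqref{eq:inv}, applied to each path. This proves the claim.

Now write $T=\left(\begin{smallmatrix}T_0&T_1\\T_2&T_3\end{smallmatrix}\right)$, where $T_3$ is $k\times k$. Block inversion gives
\[
T^{-1}[U]=T_0^{-1}+T_0^{-1}T_1(T_3-T_2T_0^{-1}T_1)^{-1}T_2T_0^{-1},
\]
and the second summand has rank at most $k$. So the matrix with entries $(T^{-1})_{u_av_b}$ has rank at least $n-k>0$, and the result follows from \eqref{eq:inv}.
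\end{proof}

Let $M$ be a perfect matching of a graph, and $W$ a set of vertices. A \emph{switch from $W$} for $M$ is a path $v_0v_1\cdots v_{2s}$, with $s\geq0$ and $v_0\in W$, such that $M$ contains the edges $v_0v_1,v_2v_3,\ldots,v_{2s-2}v_{2s-1}$ and a loop at $v_{2s}$. Exchanging edges along a switch uncovers $v_0$ and no other vertex. The next lemma transfers this possibility from one perfect matching to another.

\begin{lemma}\label{lem:switch}
Let $W$ be a set of vertices of a graph $G$. Suppose that for every $n$, some perfect matching of $G$ has $n$ pairwise disjoint switches from $W$. Let $M$ be any perfect matching of $G$, and $F$ any finite set of vertices. Then for some $w\in W\sm F$ there is a perfect matching of $G-w$ in which every vertex of $F$ has the same partner as in $M$.
\end{lemma}

\begin{proof}
Enlarge $F$ so that it is closed under taking $M$-partners, and put $f=|F|$. Choose a perfect matching with $5f+1$ disjoint switches from $W$, and keep $4f+1$ of them that avoid $F$. Let $M'$ consist of the edges of this matching that avoid $F$. Then $M'$ covers all but at most $f$ vertices of $G-F$.

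Call a component of $M\cup M'$ in $G-F$ \emph{special} if it contains a vertex missed by $M'$. A special component is a finite or one-way infinite path starting at such a vertex, possibly with a loop at its last vertex. Let $M_1$ agree with $M$ on the special components and with $M'$ on the others. This is a perfect matching of $G-F$.

Let $U$ consist of the vertices of the $4f+1$ switches, the vertices of the finite special components, and an initial segment of each infinite special component. We choose each segment to end with an edge of $M$, and to include all vertices of the switches that lie in that component. Then $U$ is finite, and $M_1$ restricts to a perfect matching of the induced subgraph $G[U]$. The restriction of $M'$ to $G[U]$ misses at most $2f$ vertices, namely those it missed already and the last vertex of each segment.

Form a loopless graph $G_2$ from two copies of $G[U]$ by deleting the loops and joining the two copies $v,\overline v$ of each vertex that had a loop. Every matching of $G[U]$ doubles to a matching of $G_2$, with a loop at $v$ becoming the edge $v\overline v$. The double of $M_1$ is perfect, and the double $M_2'$ of the restriction of $M'$ misses at most $4f$ vertices. Each switch $v_0\cdots v_{2s}$ gives an $M_2'$-path $v_0\cdots v_{2s}\overline v_{2s}\cdots\overline v_0$. By Lemma \ref{lem:tutte}, there are $w,u\in W\cap U$ such that $G_2-w-\overline u$ has a perfect matching.

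The union of this matching with the double of $M_1$ contains a path from $w$ to $\overline u$ whose edges lie alternately in and out of the double of $M_1$, beginning with one that lies in it. Follow this path up to and including its first edge between the two copies. In $G[U]$ we obtain an alternating path from $w$ that ends with a loop. Exchanging its edges, including the loop, turns $M_1$ into a perfect matching of $G-F-w$. Finally, add the edges of $M$ inside $F$.
\end{proof}

\section{Preliminaries on weightings}

Throughout this section, $B$ is a countable bipartite graph with parts $I$ and $\Lam$. For a set $X$ of vertices, we write $I_X=I\cap X$ and $\Lam_X=\Lam\cap X$. Let $x$ assign a non-negative real number $x(e)$ to each edge $e$, and write $x(v)$ for the sum of $x(e)$ over the edges at a vertex $v$. For a real number $t>0$, we call $x$ a \emph{$t$-weighting} if
\[
x(i)\leq1\quad\text{for all $i\in I$}\qquad\text{and}\qquad x(\lam)\leq t\quad\text{for all $\lam\in\Lam$.}
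\]
We refer to these bounds as the \emph{capacities} of the vertices. A vertex is \emph{saturated} if equality holds there, and $x$ is \emph{balanced} if every vertex is saturated. The \emph{support} of $x$ is the spanning subgraph formed by the edges of positive weight.

\begin{thm}[Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel \cite{ABGPS}]\label{thm:mfmc}
In any countable directed network with a source, a sink and non-negative real capacities on the arcs, there exist a flow and a set $Q$ of vertices, containing the source but not the sink, such that the flow equals the capacity on every arc leaving $Q$ and is zero on every arc entering $Q$. \qed
\end{thm}

Let the vertex set of $B$ be partitioned as $X\sqcup Y$, where either part may be empty. We call $(X,Y)$ a \emph{$t$-cut} if no edge joins $I_X$ to $\Lam_Y$, and some $t$-weighting saturates $I_Y\cup\Lam_X$ and is zero on all edges from $I_Y$ to $\Lam_X$.

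\begin{cor}\label{cor:cut}
For every $t>0$, the graph $B$ has a $t$-cut.
\end{cor}

\begin{proof}
Direct the edges of $B$ from $I$ to $\Lam$, with capacity $2$. Add a source with an arc of capacity $1$ to each $i\in I$, and a sink with an arc of capacity $t$ from each $\lam\in\Lam$. Apply Theorem \ref{thm:mfmc}, and let $X$ consist of the vertices of $B$ in $Q$. The flow restricts to a $t$-weighting of $B$. An edge of $B$ carries flow at most $1$, so it cannot leave $Q$. The arcs from the source to $I_Y$ and from $\Lam_X$ to the sink leave $Q$, and the edges from $I_Y$ to $\Lam_X$ enter $Q$. This gives the remaining conditions.
\end{proof}

The next result is a weighted version of Lemma \ref{lem:CB}.

\begin{lemma}\label{lem:merge}
Let $x_1$ and $x_2$ be $t$-weightings, and suppose $x_2$ saturates $\Lam$. Then some $t$-weighting saturates $\Lam$ and every vertex of $I$ saturated by $x_1$.
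\end{lemma}

\begin{proof}
Consider the equations
\[
\alpha(i)=1-\sum_\lam\beta(\lam)x_2(i\lam),\qquad \beta(\lam)=1-\frac1t\sum_i\alpha(i)x_1(i\lam),
\]
where the sums are over neighbours. They define order-reversing maps $[0,1]^\Lam\to[0,1]^I$ and $[0,1]^I\to[0,1]^\Lam$. The composite is an order-preserving map of a complete lattice to itself, so it has a fixed point \cite{Tarski}. Thus the equations have a solution with values in $[0,1]$. Put $x(i\lam)=\alpha(i)x_1(i\lam)+\beta(\lam)x_2(i\lam)$. Then $x(\lam)=t$ for all $\lam$, and $x(i)=1-\alpha(i)(1-x_1(i))$ for all $i$, as required.
\end{proof}

In a finite graph, one makes the support into a forest by shifting weight around cycles. In an infinite graph, weight could be lost in the limit at a vertex of infinite degree. We prevent this by choosing the directions at random, as in dependent rounding \cite{GKPS}.

\begin{lemma}\label{lem:forest}
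For every $t$-weighting $x$, there is a $t$-weighting $y$ such that $y(v)=x(v)$ for all vertices $v$, and the support of $y$ is a forest contained in the support of $x$.
\end{lemma}

\begin{proof}
List the cycles of $B$ as $C_1,C_2,\ldots$, and define random weightings $x_0=x,x_1,\ldots$ as follows. If the list has ended, or if $x_{n-1}$ is zero on an edge of $C_n$, put $x_n=x_{n-1}$. Otherwise, colour the edges of $C_n$ alternately red and blue, and let $p$ and $q$ be the least red and blue weights. With probability $q/(p+q)$, subtract $p$ from each red edge and add $p$ to each blue edge. With the remaining probability, subtract $q$ from each blue edge and add $q$ to each red edge.

Each step preserves all vertex sums and leaves an edge of $C_n$ with weight zero, and an edge of weight zero never changes. For each edge $e$, the sequence $x_n(e)$ is a martingale with values in $[0,1]$. So it converges almost surely to some $y(e)$, with expectation $x(e)$. For each vertex $v$, Fatou's lemma gives $y(v)\leq x(v)$, while the expectation of $y(v)$ is $x(v)$. Hence $y(v)=x(v)$ almost surely. As $B$ is countable, almost every outcome has all the required properties.
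\end{proof}

A \emph{model} of a $t$-weighting $x$ consists of a real number $s_v$ for each vertex $v$, and an interval $J(e)=[a_e,a_e+x(e))$ for each edge $e$, subject to the following condition. If $v$ has capacity $\gamma$, then the intervals of the edges at $v$ are pairwise disjoint subsets of $[s_v,s_v+\gamma)$, and they cover $[s_v,s_v+\gamma)$ if $v$ is saturated.

We call a path in $B$ \emph{admissible} for $x$ if it starts at an unsaturated vertex of $I$, and every edge that it traverses from $\Lam$ to $I$ has positive weight. Paths of length zero are allowed.

\begin{lemma}\label{lem:model}
Let $x$ be a $t$-weighting whose support is a forest.
\begin{enumerate}[\upshape(i)]
\item The weighting $x$ has a model.
\item Suppose some admissible path ends at $j\in I$. Then there exist an admissible path $i_0\lam_1i_1\cdots\lam_ki_k$ with $i_k=j$, a number $0<\de\leq1$, and a model of $x$, such that
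\begin{enumerate}[\upshape(a)]
\item $[0,\de)\sub J(i_h\lam_h)$ for $1\leq h\leq k$, and
\item $[0,\de)$ lies in $[s_{i_0},s_{i_0}+1)$ and is disjoint from $J(e)$ for every edge $e$ at $i_0$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{lay} a countable set of edges from a point $b$ means to list them in a sequence and give them consecutive intervals of the correct lengths, beginning at $b$. If their total weight is $\ell$, then these intervals partition $[b,b+\ell)$.

(i) Take any spanning forest containing the support. Edges outside it have empty intervals, and we ignore them. Choose a root $v$ in each tree, put $s_v=0$, and lay the edges at $v$ from $0$. Then work outwards. On reaching a vertex $v$ by an edge $e$, put $s_v=a_e$ and lay the other edges at $v$ from $a_e+x(e)$.

(ii) Choose an admissible path $i_0\lam_1\cdots i_k$ to $j$ with as few edges of weight zero as possible. Consider its first and last vertices in some component of the support. The part of the path between them has no edge of weight zero, since otherwise we could replace that part by a path inside the component. It follows that the union of the path and the support is a forest.

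Let $\de$ be the least of the positive numbers $1-x(i_0)$ and $x(i_h\lam_h)$, for $1\leq h\leq k$. Put
\[
J(i_{h-1}\lam_h)=[-x(i_{h-1}\lam_h),0)\qquad\text{and}\qquad J(i_h\lam_h)=[0,x(i_h\lam_h))\qquad\text{for $1\leq h\leq k$},
\]
and reserve $[0,\de)$ as a gap at $i_0$. At each vertex $v$ of the path, the intervals assigned so far, together with the gap if $v=i_0$, partition an interval. Let $s_v$ be its left end, and lay the remaining edges of the forest at $v$ from its right end. There is room at $i_0$ because $x(i_0)+\de\leq1$. Now work outwards from the path, and treat the other trees, as in (i).
\end{proof}

\section{The graph $\Ga(B)$}

We now turn to the graph that describes inverses in a $\gD$-class. Let $B$ be a bipartite graph with parts $I$ and $\Lam$. The graph $\Ga(B)$ has vertex set $I\times\Lam$, whose members we call \emph{cells}, and
\[
(i,\mu)\text{ is adjacent to }(j,\lam)\iff i\lam\text{ and }j\mu\text{ are edges of }B.
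\]
In particular, $(i,\mu)$ has a loop precisely when $i\mu$ is an edge. Until Theorem \ref{thm:graph}, we continue to assume that $B$ is countable.

Given a model of a $t$-weighting and a real number $\theta$, let $M_\theta$ pair the cells $(i,\mu)$ and $(j,\lam)$ whenever they are adjacent and there is an integer $n$ with
\begin{equation}\label{eq:pair}
\theta+n-s_\mu\in J(i\lam)\qquad\text{and}\qquad\theta+n-s_\lam\in J(j\mu).
\end{equation}
Note that $i\lam$ and $j\mu$ then have positive weight.

\begin{lemma}\label{lem:Mtheta}
The set $M_\theta$ is a matching of $\Ga(B)$. If $\mu$ is saturated, then $M_\theta$ covers $(i,\mu)$ if and only if $\theta-s_\mu+\Z$ meets $J(i\lam)$ for some $\lam$, and in this case the partner of $(i,\mu)$ lies in $I\times\{\lam\}$. In particular, $M_\theta$ covers every cell whose two coordinates are saturated.
\end{lemma}

\begin{proof}
Condition \eqref{eq:pair} is symmetric in the two cells. Fix $(i,\mu)$. Exactly one point of $\theta-s_\mu+\Z$ lies in $[s_i,s_i+1)$. So the first half of \eqref{eq:pair} holds for at most one pair $(n,\lam)$, and for exactly one if $i$ is saturated. The second half then holds for at most one $j$. Thus $M_\theta$ is a matching.

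Suppose the first half holds. Since $J(i\lam)\sub[s_\lam,s_\lam+t)$, we have $0\leq\theta+n-s_\lam-s_\mu<t$, and so $\theta+n-s_\lam\in[s_\mu,s_\mu+t)$. If $\mu$ is saturated, this point lies in some $J(j\mu)$. The remaining assertions follow.
\end{proof}

A \emph{split} of $B$ is a partition $(X,Y)$ of its vertices into two non-empty sets such that no edge joins $I_X$ to $\Lam_Y$, and there is an injection $I_Y\times\Lam_X\to I_X\times\Lam_Y$ taking each cell to an adjacent cell.

\begin{cor}\label{cor:split}
Every $t$-cut with both parts non-empty is a split.
\end{cor}

\begin{proof}
Let $(X,Y)$ be such a $t$-cut. By Lemma \ref{lem:forest}, we may assume that the weighting in the definition has a forest as its support, so it has a model. The matching $M_0$ covers every cell $(i,\mu)\in I_Y\times\Lam_X$. If the partner is $(j,\lam)$, then $i\lam$ and $j\mu$ have positive weight, so $\lam\in Y$ and $j\in X$.
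\end{proof}

Our next aim is to show that $\Ga(B)$ has a perfect matching whenever $B$ has no split. If $B$ has a balanced weighting, then the lemmas above already provide a perfect matching. The following result deals with weightings that fall short at vertices of infinite degree.

\begin{prop}\label{prop:absorb}
Let $x$ be a $t$-weighting that saturates $\Lam$ and whose support is a forest. Suppose that every unsaturated vertex has infinite degree in $B$, and that every vertex of $I$ is the end of an admissible path. Then $\Ga(B)$ has a perfect matching.
\end{prop}

\begin{proof}
Form a graph $G$ from $\Ga(B)$ by adding a loop at each cell $(i,\mu)$ for which $i$ is unsaturated, unless it has one already. Call the added loops \emph{artificial}. By Lemma \ref{lem:Mtheta}, any matching $M_\theta$ arising from a model of $x$ extends to a perfect matching $\widehat M_\theta$ of $G$, by using the loops at the uncovered cells.

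Let $c=(z,\nu)$ be a cell with $z$ unsaturated, and let $W$ be its set of neighbours in $\Ga(B)$. We claim that $G$ and $W$ satisfy the hypothesis of Lemma \ref{lem:switch}. Since $\nu$ is saturated, it has a neighbour $j$. Take the path $i_0\lam_1\cdots i_k$, the number $\de$ and the model given by Lemma \ref{lem:model}(ii) for this $j$. Let $n\geq1$. As $z$ has infinite degree, we may choose a finite set of at least $n/\de$ neighbours of $z$ outside $\{\lam_1,\ldots,\lam_k\}$. Call a chosen neighbour $\mu$ \emph{good} for $\theta$ if $\theta-s_\mu+\Z$ meets $[0,\de)$. For $\theta$ uniform in $[0,1)$, each is good with probability $\de$. So we may fix $\theta$ for which at least $n$ are good.

Let $\mu$ be good. By Lemma \ref{lem:Mtheta} and properties (a) and (b) of the model, $M_\theta$ pairs $(i_h,\mu)$ with a cell $(j_h,\lam_h)$ for each $1\leq h\leq k$, and it does not cover $(i_0,\mu)$. The cell $(j_h,\lam_h)$ is also adjacent to $(i_{h-1},\mu)$, since $j_h\mu$ and $i_{h-1}\lam_h$ are edges. Moreover, $(i_k,\mu)=(j,\mu)$ belongs to $W$, since $z\mu$ and $j\nu$ are edges. Therefore
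\[
(i_k,\mu),\ (j_k,\lam_k),\ (i_{k-1},\mu),\ \ldots,\ (i_1,\mu),\ (j_1,\lam_1),\ (i_0,\mu)
\]
is a switch from $W$ for $\widehat M_\theta$. As $h$ and $\mu$ vary, the cells $(i_h,\mu)$ are distinct, and hence so are their partners in $M_\theta$. No such partner is itself one of the cells $(i_h,\mu)$, because no good $\mu$ lies in $\{\lam_1,\ldots,\lam_k\}$. So we have $n$ disjoint switches, and the claim is proved.

Now list the cells as $c_1,c_2,\ldots$. We construct perfect matchings $N_0,N_1,\ldots$ of $G$ such that $N_m$ covers $c_m$ by an edge of $\Ga(B)$, and gives $c_1,\ldots,c_{m-1}$ the same partners as $N_{m-1}$ does. Let $N_0$ be any perfect matching of $G$. If $N_{m-1}$ does not use an artificial loop at $c_m$, put $N_m=N_{m-1}$. Otherwise, apply the claim with $c=c_m$, and then Lemma \ref{lem:switch} with $M=N_{m-1}$ and $F=\{c_1,\ldots,c_m\}$. In the resulting perfect matching of $G-w$, replace the loop at $c_m$ by the edge $c_mw$, and call the result $N_m$.

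The edge of $N_m$ at $c_m$ belongs to every later matching. These edges therefore form a perfect matching of $\Ga(B)$.
\end{proof}

\begin{prop}\label{prop:nosplit}
If the countable graph $B$ has no split, then $\Ga(B)$ has a perfect matching.
\end{prop}

\begin{proof}
We may assume that $I$ and $\Lam$ are non-empty. There are then no isolated vertices, since an isolated $i\in I$ gives a split with $X=\{i\}$, and an isolated $\lam\in\Lam$ gives one with $Y=\{\lam\}$.

Let $L$ be the set of all $t>0$ for which some $t$-weighting saturates $\Lam$, and $U$ the set of those for which some $t$-weighting saturates $I$. Then $U$ is closed upwards, and rescaling shows that $L$ is closed downwards in $(0,\infty)$. By Corollaries \ref{cor:cut} and \ref{cor:split}, for every $t$ there is a $t$-cut with an empty part. Hence $L\cup U=(0,\infty)$.

In a $t$-weighting, every edge has weight at most $\min(1,t)$. So if $L$ is unbounded, then all vertices of $\Lam$ have infinite degree, and if $L$ is empty, then all vertices of $I$ do. In either case every cell has infinite degree, and a perfect matching of $\Ga(B)$ can be chosen greedily.

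Otherwise, let $r=\sup L$. Then $(0,r)\sub L$ and $(r,\infty)\sub U$, and $r$ lies in $L$ or $U$. Interchanging $I$ and $\Lam$ turns a $t$-weighting $x$ into the $(1/t)$-weighting $x/t$, turns a split $(X,Y)$ into the split $(Y,X)$, and preserves $\Ga(B)$ up to isomorphism. So we may assume that $r\in L$ and $(r,\infty)\sub U$.

For each $n\geq1$, choose an $(r+1/n)$-weighting that saturates $I$. Some subsequence converges on every edge. Its limit is an $r$-weighting that saturates every vertex of $I$ of finite degree. By Lemmas \ref{lem:merge} and \ref{lem:forest}, there is an $r$-weighting $x$ that saturates these vertices and all of $\Lam$, and whose support is a forest. If $x$ is balanced, we are done by Lemmas \ref{lem:model}(i) and \ref{lem:Mtheta}.

If not, let $X$ be the non-empty set of ends of admissible paths, and $Y$ its complement. No edge joins $I_X$ to $\Lam_Y$, no edge of positive weight joins $\Lam_X$ to $I_Y$, and every unsaturated vertex lies in $I_X$. Thus $(X,Y)$ is an $r$-cut, and Corollary \ref{cor:split} forces $Y=\emptyset$. Proposition \ref{prop:absorb} now applies.
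\end{proof}

We can now describe the structure of $\Ga(B)$ in general.

\begin{thm}\label{thm:graph}
Let $B$ be a bipartite graph in which every vertex has countable degree. Then the cells of $\Ga(B)$ can be partitioned as $C^+\sqcup C^-\sqcup C^0$ in such a way that
\begin{enumerate}[\upshape(i)]
\item every neighbour of a cell of $C^+$ lies in $C^-$,
\item some injection $C^-\to C^+$ takes each cell to an adjacent cell, and
\item the subgraph induced on $C^0$ has a perfect matching.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $B$ is countable. Consider total preorders $\preceq$ on $I\cup\Lam$ such that $i\preceq\lam$ for every edge $i\lam$. For such a preorder, with strict part $\prec$, put
\[
C^+=\{(i,\mu):\mu\prec i\}\qquad\text{and}\qquad C^-=\{(i,\mu):i\prec\mu\},
\]
and let $C^0$ consist of the other cells. If $(i,\mu)\in C^+$ is adjacent to $(j,\lam)$, then $j\preceq\mu\prec i\preceq\lam$. So (i) holds.

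Let $\mathcal P$ be the set of all pairs $(\preceq,\varphi)$ in which $\preceq$ is such a preorder and $\varphi$ is an injection as in (ii). It contains the universal relation together with the empty map. Order $\mathcal P$ by declaring a pair to be larger if its preorder is smaller as a relation and its injection is an extension. The intersection of a chain of total preorders is a total preorder, and its strict part is the union of their strict parts. So every non-empty chain in $\mathcal P$ has an upper bound, given by this intersection and the union of the injections. By Zorn's lemma, $\mathcal P$ has a maximal element $(\preceq,\varphi)$.

Let $K$ be an equivalence class of $\preceq$, and suppose the induced subgraph $B[K]$ has a split $(X,Y)$. Refine $\preceq$ by placing $Y$ strictly below $X$. We still have $i\preceq\lam$ for every edge, since no edge joins $I_X$ to $\Lam_Y$. The cells added to $C^-$ are those of $I_Y\times\Lam_X$, and the cells added to $C^+$ are those of $I_X\times\Lam_Y$. So $\varphi$ can be extended by the injection belonging to the split, contradicting maximality. Hence $\Ga(B[K])$ has a perfect matching, by Proposition \ref{prop:nosplit}. As $C^0$ is the disjoint union of the sets $I_K\times\Lam_K$, this proves (iii).

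In general, the components of $B$ are countable. The component of $\Ga(B)$ containing $(i,\mu)$ is also a component of $\Ga(B')$, where $B'$ is the union of the components of $B$ containing $i$ and $\mu$. Properties (i)--(iii) are preserved by restricting to a component and by taking disjoint unions. So the result follows from the countable case.
\end{proof}

\section{Involution matchings of semigroups}

We now return to semigroups, and refer to \cite[Chapter 2]{Howie} for Green's relations. Either every element of a $\gD$-class has an inverse, in which case the class is \emph{regular}, or none does. Let $D$ be a regular $\gD$-class, with $\gR$-classes $R_i$ ($i\in I$) and $\gL$-classes $L_\lam$ ($\lam\in\Lam$), and write $H_{i\lam}=R_i\cap L_\lam$. The \emph{Graham--Houghton graph} $B_D$ has parts $I$ and $\Lam$, with an edge $i\lam$ whenever $H_{i\lam}$ contains an idempotent. It has no isolated vertices.

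\begin{thm}[Miller and Clifford; see {\cite[Theorem 2.3.4]{Howie}}]\label{thm:MC}
Let $a\in H_{i\mu}$. Then $V(a)\sub D$. The class $H_{j\lam}$ contains exactly one inverse of $a$ if $H_{i\lam}$ and $H_{j\mu}$ both contain idempotents, and it contains none otherwise. \qed
\end{thm}

So if the cells $(i,\mu)$ and $(j,\lam)$ are adjacent in $\Ga(B_D)$, then passing to the unique inverse gives maps $H_{i\mu}\to H_{j\lam}$ and $H_{j\lam}\to H_{i\mu}$. By uniqueness, these are mutually inverse bijections. When the two cells are equal, we obtain an involution of $H_{i\mu}$.

\begin{prop}\label{prop:S}
Let $S$ be a semigroup in which every element has countably many inverses. Then $S=S^+\sqcup S^-\sqcup S^0$, where the three sets are unions of $\gH$-classes, and
\begin{enumerate}[\upshape(i)]
\item $V(S^+)\sub S^-$,
\item there is an injection $g:S^-\to S^+$ with $g(a)\in V(a)$ for all $a\in S^-$, and
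\item $S^0$ has an involution matching.
\end{enumerate}
\end{prop}

\begin{proof}
Put the elements with no inverse into $S^+$. Let $D$ be a regular $\gD$-class. By Theorem \ref{thm:MC}, the number of inverses of an element of $H_{i\mu}$ is the product of the degrees of $i$ and $\mu$ in $B_D$. These degrees are non-zero, so they are countable. Apply Theorem \ref{thm:graph} to $B_D$, and put $H_{i\mu}$ into $S^+$, $S^-$ or $S^0$ according as $(i,\mu)$ lies in $C^+$, $C^-$ or $C^0$. Part (i) follows from Theorems \ref{thm:graph}(i) and \ref{thm:MC}. For (ii) and (iii), lift the injection and the perfect matching of Theorem \ref{thm:graph} by the bijections between $\gH$-classes described above.
\end{proof}

This brings us to the main result.

\begin{thm}\label{thm:main}
Let $A$ be a subset of a semigroup $S$. Suppose that $A$ is countable, or that every element of $S$ has countably many inverses. Then $A$ has distinct inverses if and only if $A$ is contained in a subset of $S$ that has an involution matching.
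\end{thm}

\begin{proof}
An involution matching of a set containing $A$ is injective on $A$, which gives one direction. Conversely, let $f:A\to S$ be an injection with $f(a)\in V(a)$ for all $a\in A$. If $A$ is countable, replace $S$ by the countable subsemigroup generated by $A\cup f(A)$. So in either case Proposition \ref{prop:S} applies.

Consider the bipartite graph with parts $S^+$ and $S^-$ whose edges join mutual inverses. Since $V(S^+)\sub S^-$, the map $f$ gives a matching that covers $A\cap S^+$. The map $g$ gives a matching that covers $S^-$. By Lemma \ref{lem:CB}, a single matching covers both sets. Interchange the ends of each of its edges, and use the involution matching on $S^0$. This is an involution matching of a set that contains $(A\cap S^+)\cup S^-\cup S^0$, and hence contains $A$.
\end{proof}

Taking $A=S$ gives the following. For finite $S$, it is the result of \cite{BPSU}.

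\begin{cor}\label{cor:main}
Let $S$ be a countable semigroup or, more generally, a semigroup in which every element has countably many inverses. Then $S$ has a permutation matching if and only if it has an involution matching. \qed
\end{cor}

For a finite semigroup, we can also say exactly how many elements must be left unpaired.

\begin{cor}\label{cor:finite}
If $S$ is finite, then the largest size of a subset with an involution matching is
\[
|S|-\max_{A\sub S}\big(|A|-|V(A)|\big).
\]
\end{cor}

\begin{proof}
A subset with an involution matching contains at most $|V(A)|$ elements of any set $A$, so its size is at most the stated value. On the other hand, $S^0\cup S^-\cup g(S^-)$ has an involution matching, and it omits only $|S^+|-|S^-|\leq|S^+|-|V(S^+)|$ elements.
\end{proof}

We finish with the two examples mentioned in the introduction. The first shows that \cite[Theorem 1.6]{H14} does not extend to countable semigroups, even those with finitely many idempotents.

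\begin{eg}\label{eg:free}
Let $I=\{0,1,2\}$ and $\Lam=\{0,1,2,3\}$, and let $G$ be the free group on six generators $p_{\lam i}$, where $\lam,i\geq1$. Put $p_{00}=1$, let the other entries of $P=(p_{\lam i})$ be zero, and let $S$ be the Rees matrix semigroup $\mathcal M^0[G;I,\Lam;P]$. In $S/\gH$, the three elements $(0,\lam)$ with $\lam\geq1$ have only the two inverses $(1,0)$ and $(2,0)$ between them. So $S/\gH$ has no permutation matching.

However, $S$ has an involution matching. The elements that lie in subgroups can be paired with their group inverses. The others are $(i,g,0)$ and $(0,h,\lam)$ with $i,\lam\geq1$, and these two are mutual inverses precisely when $h^{-1}=p_{\lam i}g$. The resulting bipartite graph has degrees $3$ and $2$. It is a forest, because a cycle would give a non-empty reduced word equal to $1$ in $G$. Root each tree and work outwards, matching each vertex that is still uncovered with one of its children. This gives a perfect matching.
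\end{eg}

\begin{eg}\label{eg:hub}
Let $B$ have parts $\{z,i_1,i_2,\ldots\}$ and $\{\lam_1,\lam_2,\ldots\}$, with edges $i_n\lam_n$ and $z\lam_n$ for all $n$. Let $S$ be the Rees matrix semigroup over the trivial group whose non-zero $\gD$-class has Graham--Houghton graph $B$. Then $S$ has an involution matching, which interchanges $(i_m,\lam_n)$ with $(i_n,\lam_m)$ and fixes all other elements. But $B$ has no balanced $t$-weighting for any $t$. Indeed, such a weighting would have $x(i_n\lam_n)=1$ and $x(z\lam_n)=t-1$ for all $n$, so $x(z)$ could not equal $1$.
\end{eg}

\begin{rem}\label{rem:open}
We do not know whether Corollary \ref{cor:main} holds for all semigroups. Our proof uses countability in an essential way, in particular through Theorem \ref{thm:mfmc} and in Proposition \ref{prop:absorb}, where only finitely many partners have been fixed at each stage. By Theorem \ref{thm:main}, in any counterexample every countable subset would still be contained in a subset with an involution matching.
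\end{rem}

\footnotesize
\begin{thebibliography}{99}

\bibitem{ABGPS}
R.~Aharoni, E.~Berger, A.~Georgakopoulos, A.~Perlstein and P.~Spr\"ussel.
The max-flow min-cut theorem for countable networks.
\emph{J. Combin. Theory Ser. B}, 101:1--17, 2011.

\bibitem{Banach}
S.~Banach.
Un th\'eor\`eme sur les transformations biunivoques.
\emph{Fund. Math.}, 6:236--239, 1924.

\bibitem{BPSU}
I.~I. Bogdanov, F.~Petrov, A.~Sadovnichiy and F.~Ushakov.
On biregular multigraphs and matchings in tensor products of bipartite graphs.
arXiv:2603.18253, version of November 2026.

\bibitem{DM}
A.~L. Dulmage and N.~S. Mendelsohn.
Coverings of bipartite graphs.
\emph{Canad. J. Math.}, 10:517--534, 1958.

\bibitem{GKPS}
R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{J. ACM}, 53:324--360, 2006.

\bibitem{H14}
P.~M. Higgins.
Permutations of a semigroup that map to inverses.
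\emph{Semigroup Forum}, 89:169--182, 2014.

\bibitem{Hinv}
P.~M. Higgins.
Involution matchings, the semigroup of orientation-preserving and orientation-reversing mappings, and inverse covers of the full transformation semigroup.
arXiv:1811.04472, 2018.

\bibitem{Horth}
P.~M. Higgins.
Orthodox semigroups and permutation matchings.
arXiv:1812.03743, 2018.

\bibitem{H23}
P.~M. Higgins.
Finite regular semigroups with permutations that map elements to inverses.
arXiv:2309.14170, 2023.

\bibitem{H26}
P.~M. Higgins.
Balanced weightings and permutation matchings applied to the monoid of order-preserving mappings.
arXiv:2610.01912, 2026.

\bibitem{Howie}
J.~M. Howie.
\emph{Fundamentals of Semigroup Theory}.
Clarendon Press, Oxford, 1995.

\bibitem{MD}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canad. J. Math.}, 10:230--241, 1958.

\bibitem{RV}
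M.~O. Rabin and V.~V. Vazirani.
Maximum matchings in general graphs through randomization.
\emph{J. Algorithms}, 10:557--567, 1989.

\bibitem{Tarski}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific J. Math.}, 5:285--309, 1955.

\bibitem{Tutte}
W.~T. Tutte.
The factorization of linear graphs.
\emph{J. London Math. Soc.}, 22:107--111, 1947.

\end{thebibliography}
\end{document}
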